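\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\A{\mathcal{A}}
\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Bin{\mathrm{Bin}}
\def\Nm{\mathrm{Nm}}

\begin{document}
\title{Strictly Optimal Declustering with a Constant Number of Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In replicated declustering, each tile of a $d$-dimensional grid is stored on a few of $M$ disks. A scheme is strictly optimal if every axis-parallel range query $Q$ can be read in $\lceil |Q|/M\rceil$ parallel steps. Computer searches have found such schemes with three copies for up to $750$ disks in the plane, but no bound on the number of copies independent of $M$ was known. We prove that $O(d\log d)$ copies suffice for every $M$ and every grid size, and that $\Omega(d)$ copies are necessary when $M$ is large. In the plane, six copies suffice for all large $M$. We also show that, in any fixed dimension and for all large $M$, two copies are enough to read every query with at most one extra step. For $d\ge3$ the extra step cannot be avoided.
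\end{abstract}

\section{Introduction}
In the classical declustering problem, the tiles of a $d$-dimensional grid are distributed over $M$ disks, and each disk delivers one tile per step. A range query asks for all tiles in an axis-parallel box $Q$, so it takes at least $\lceil|Q|/M\rceil$ steps. The worst-case number of further steps is the \emph{additive error} of a scheme, and a scheme with error zero is \emph{strictly optimal}. If each tile is stored once, strictly optimal schemes for large planar grids exist only for $M\in\{1,2,3,5\}$ \cite{AE97}. A long line of work (e.g.\ \cite{AP00,ADKS00,SBC03,CC04,DHW06}) showed that the best error is $\Theta(\log M)$ in the plane and $\Omega_d(\log^{(d-1)/2}M)$ in dimension $d$.

Replication gives each tile several choices of disk. Frikken et al.\ \cite{FAPS02} gave a strictly optimal planar scheme and another with error one, both with a number of copies that grows with $M$. Chen and Cheng \cite{CC03} studied placement together with the cost of scheduling, and Frikken \cite{Fri05} gave schemes that are strictly optimal on large queries. Ferhatosmanoglu et al.\ \cite{FTR04} studied how much replication strict optimality requires, and searched for periodic schemes by computer. Tosun \cite{Tos09} extended the search. He found that three copies suffice for up to $750$ disks in the plane and, with several exceptions, for up to $100$ disks in three dimensions.

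These results leave the basic questions open. Must the number of copies grow with the number of disks, as the single-copy error does? If not, how does it depend on the dimension? What can be achieved with two copies?

In this paper, we show that the number of copies need not grow with $M$, and we determine its dependence on $d$ up to a factor $O(\log d)$. We also determine the optimal error with two copies for every $d\ge 3$ and all large $M$. To our knowledge, no strictly optimal scheme with a bounded number of copies was previously known for unboundedly many disks, even in the plane.

The closest general result is due to Sanders et al.\ \cite{SEK03}. With two random copies per tile, any one fixed set of $n$ tiles can be read in $\lceil n/M\rceil+1$ steps with high probability. Our two-copy scheme combines their first moment approach with the local lemma, so that the bound holds for all range queries at once. Independent random copies cannot remove the extra step. Indeed, a query with exactly $M$ tiles must find a tile on every disk, whereas $r$ random copies miss about $e^{-r}M$ disks. Our strictly optimal schemes therefore have two stages. First, tiles are given \emph{colors}, so that in every query with about $M$ or more tiles, each color has a load within a constant factor of the average. Second, each color is stored on its neighbors in an expander, which turns this rough balance into exact balance.

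We state the results and their uses in the remainder of this section. Section~\ref{sec:model} fixes the notation, and Section~\ref{sec:prop} establishes the properties of the two-stage construction. Sections~\ref{sec:up} and~\ref{sec:lo} contain the upper and lower bounds. The supporting lemmas are proved in Section~\ref{sec:lemmas}, and Section~\ref{sec:con} lists open questions.

\subsection{Main Results}
We study the following model.
\begin{framed}
\noindent{\bf Declustering with $r$ copies:}\\
Each tile $x\in\Z^d$ is stored in advance on at most $r$ of $M$ disks. Given a query $Q$, one copy of each tile of $Q$ is selected. The response time is the largest number of selected copies on one disk, minimized over all selections.
\end{framed}
Let $R(M,d)$ be the least number of copies in a strictly optimal scheme, and let $E(r,M,d)$ be the least additive error with $r$ copies.

\begin{theorem}\label{thm:1}
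There is an absolute constant $C$ such that the following hold for every $d\ge1$.\\
(i) For every $M\ge1$, we have $R(M,d)\le Cd\ln(2d)$.\\
(ii) For all sufficiently large $M$, we have $R(M,d)\ge 2d/e$.
\end{theorem}

In the plane we obtain a small explicit bound.
\begin{theorem}\label{thm:2}
For all sufficiently large $M$, we have $R(M,2)\le6$.
\end{theorem}

\begin{theorem}\label{thm:3}
For every $d\ge1$ and all sufficiently large $M$, we have $E(2,M,d)\le1$.
\end{theorem}

Since $6/e>2$, Theorems~\ref{thm:1} and~\ref{thm:3} give the following tradeoff.
\begin{corollary}
Let $d\ge3$ and let $M$ be sufficiently large. Then
\[
E(r,M,d)=\begin{cases}1,&\text{if } 2\le r<2d/e,\\ 0,&\text{if } r\ge Cd\ln(2d).\end{cases}
\]
In particular, $E(2,M,d)=1$.
\end{corollary}
Thus the second copy reduces the error from $\Omega_d(\log^{(d-1)/2}M)$ to one. Removing the last step takes a number of copies that is nearly linear in $d$, however many disks there are.

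\subsection{Applications}
Declustering is used for maps, images and other array data kept on parallel devices. Such systems often replicate data already, for fault tolerance. Theorem~\ref{thm:3} shows that two well-placed copies bring every range query within one step of the optimum. Theorem~\ref{thm:1} shows that an array can be scaled to any number of disks with bounded storage overhead and no loss of parallelism. Given the placement, an optimal selection of copies is found by bipartite matching. Our results are existence theorems, and we have not optimized $C$ or the thresholds on $M$.

\section{Model, Notations, and Definitions}\label{sec:model}
\subsection{The Model and Notations}
A \emph{query} is a product of $d$ finite nonempty intervals of integers. A \emph{scheme} $\A$ assigns to each tile $x\in\Z^d$ a nonempty set $\A(x)\subseteq[M]=\{1,\dots,M\}$. Our upper bounds hold on all of $\Z^d$, and hence on every finite grid. The lower bound uses only a cube with $O_d(M)$ tiles. All boxes are axis-parallel.
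\begin{itemize}
\item $T_\A(Q)$ is the response time of $Q$ under $\A$.
\item $t(Q)=\lceil|Q|/M\rceil$. The additive error of $\A$ is $\sup_Q\,(T_\A(Q)-t(Q))$.
\item $N(S)$ is the set of neighbors of a vertex set $S$ in a graph.
\item $w(S)=\sum_{c\in S}w_c$ for a vector $w$.
\item $H(\sigma)=-\sigma\ln\sigma-(1-\sigma)\ln(1-\sigma)$.
\item $\Bin(m,p)$ is a binomial random variable.
\end{itemize}

\subsection{Definitions}
\begin{definition}
A \emph{fractional coloring} with $K$ colors is a function $f\ge0$ on pairs (tile, color) such that $\sum_c f(x,c)=1$ for every tile $x$. Its \emph{width} is the largest number of colors $c$ with $f(x,c)>0$ at one tile $x$. The \emph{load} of color $c$ in $Q$ is $n_c=\sum_{x\in Q}f(x,c)$. An ordinary coloring is a fractional coloring of width one.
\end{definition}

\begin{definition}
Let $G$ be a bipartite multigraph between the colors and the disks, with no isolated color. The scheme $\A(f,G)$ stores $x$ on the disks in $N(\{c:f(x,c)>0\})$.
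\end{definition}

\section{Key Properties of Replicated Schemes}\label{sec:prop}
{\bf Properties:} Let $k$ and $\beta$ be positive integers.
\begin{enumerate}[(i)]
\item $T_\A(Q)\le k$ if and only if, for each set $U$ of disks, at most $k|U|$ tiles $x\in Q$ have $\A(x)\subseteq U$.
\item If the loads in $Q$ satisfy $n(S)\le k|N(S)|$ for each set $S$ of colors, then $T_{\A(f,G)}(Q)\le k$.
\item $R(M,d)\le R(M,D)$ for $d\le D$.
\item Let $f$ have $M$ colors and width $\omega$. Suppose that every query lies in a query $Q$ with the same value of $t=t(Q)$, in which all loads are in $[t/\beta,\beta t]$. Then $R(M,d)\le4\beta^2\omega$.
\end{enumerate}
\begin{proof}
{\bf Part (i):} This is Hall's theorem with $k$ clones of each disk.

{\bf Part (ii):} Given $U$, let $S$ be the set of colors whose neighbors all lie in $U$. A tile with $\A(x)\subseteq U$ has all of its weight in $S$. So there are at most $n(S)\le k|N(S)|\le k|U|$ such tiles in $Q$.

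{\bf Part (iii):} Restrict a scheme on $\Z^D$ to $\Z^d\times\{0\}^{D-d}$.

{\bf Part (iv):} Marcus et al.\ \cite{MSS18} proved that for all $M$ and all $m\ge3$ there is an $m$-regular bipartite multigraph with $M$ vertices on each side whose nontrivial eigenvalues have absolute value at most $2\sqrt{m-1}$. Let $G$ be such a graph with $m=4\beta^2$. Then $\A(f,G)$ uses at most $4\beta^2\omega$ copies, and the nontrivial eigenvalues are at most $m/\beta$ in absolute value.

Let $|S|=\sigma M$ and $|N(S)|=\nu M$. No edge joins $S$ to the complement of $N(S)$, so the expander mixing lemma gives
\begin{equation}\label{eq:mix}
\beta^2\sigma(1-\nu)\le\nu(1-\sigma).
\end{equation}
In a query $Q$ as in the statement, the total load is at most $tM$, and hence
\[
n(S)\le tM\min\{\beta\sigma,\ 1-(1-\sigma)/\beta\}.
\]
If $n(S)>t|N(S)|$, then $\nu<\beta\sigma$ and $1-\sigma<\beta(1-\nu)$. The product of these inequalities contradicts (\ref{eq:mix}). By (ii), $Q$ can be read in $t$ steps, and so can every query inside it.
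\end{proof}

\section{Upper Bound Analysis}\label{sec:up}
\subsection{Upper Bound in Any Dimension}
We need a point set that is roughly uniform in all boxes of a given volume, whatever their shape. Wengiel \cite{Wen26} constructed sets of density $O(D\log D)$ that meet every box of unit volume, using random cosets in the ring of integers of a totally real field. We need an upper bound on the number of points as well. The following two-sided version is proved by the same method.

\begin{lemma}\label{lem:points}
There are absolute constants $C_1$ and $D_0$ with the following property. If $D\ge D_0$ is a power of two and $g=C_1D\ln D$, then there is a set $P\subset\R^D$ such that every half-open box of volume one contains between $g/4$ and $4g$ points of $P$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:1}(i)]
Let $D$ be the least power of two with $D\ge\max\{d,D_0\}$. By property (iii), it suffices to prove $R(M,D)=O(g)$. Rescale $P$ so that the conclusion of Lemma~\ref{lem:points} holds for boxes of volume $M/2$.

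As in the Latin hypercube colorings of \cite{CC04,DHW06}, we obtain the colors by shifting along the first axis. For $x\in\Z^D$ and $c\in[M]$, let
\[
\kappa(x,c)=\big|P\cap(x+c\mathbf e_1+[0,1)^D)\big|,\qquad \kappa(x)=\sum_{c\in[M]}\kappa(x,c),\qquad f(x,c)=\frac{\kappa(x,c)}{\kappa(x)}.
\]
The number $\kappa(x)$ counts the points of $P$ in an $M\times1\times\dots\times1$ box. Hence $g/2\le\kappa(x)\le8g$, and $f$ is a fractional coloring of width at most $8g$.

If a query has at most $M/2$ tiles, double one side until it has more than $M/2$ tiles. This does not change $t$. So we may consider only queries $Q$ with $tM/2<|Q|\le tM$, where $t=t(Q)$. The sum $\sum_{x\in Q}\kappa(x,c)$ counts the points of $P$ in a half-open box of volume $|Q|$. This box contains $t$ disjoint boxes of volume $M/2$ and is covered by $2t$ such boxes. Therefore the sum lies in $[tg/4,8tg]$, and
\[
t/32\le n_c\le16t\qquad\text{for every }c.
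\]
Property (iv) with $\beta=32$ completes the proof.
\end{proof}

\subsection{Upper Bound in the Plane}
Throughout this subsection $M$ is large, $K=\lfloor M/2\rfloor$, and $\varphi=(1+\sqrt5)/2$. We use the coloring
\[
\chi(x,y)=x+\lfloor Ky\varphi\rfloor \bmod K,
\]
a variant of the golden ratio scheme of Chen et al.\ \cite{CBS03}. Its loads are controlled by the next lemma, which is closely related to the three-distance theorem \cite{Sos58}.

\begin{lemma}\label{lem:gaps}
Let $Y$ be a set of $b$ consecutive integers, and let $Z=\{y\varphi+j:y\in Y,\ j\in\Z\}$. Every half-open interval of length $2/(b+1)$ contains at least one point of $Z$. Every half-open interval of length $2.2/b$ contains at most four.
\end{lemma}

The graph $G$ is random. Give each color two \emph{slots}, and add one dummy slot if $M$ is odd. Take three independent uniform bijections from the slots to the disks. In each bijection, join every color to the images of its two slots. Each color has degree six, so $\A(\chi,G)$ uses at most six copies. Each disk has degree at most three, and $|N(S)|\ge2|S|$ for every set $S$ of colors.

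\begin{lemma}\label{lem:expand}
There are constants $\eta,\gamma>0$ such that, with probability $1-o(1)$, the following hold.
\begin{enumerate}[(a)]
\item $|N(S)|\ge4|S|$ for every set $S$ of at most $\eta M$ colors.
\item $|N(U)|\ge|U|$ for every set $U$ of at most $\eta M$ disks.
\item $|N(S)|\ge2|S|+\gamma M$ for every set $S$ of colors with $\eta M\le|S|\le(1-\eta)M/2$.
\end{enumerate}
\end{lemma}

This lemma will settle Hall's condition for very small and very large sets. For the other sets we delete a few edges at random. Let
\[
\LL=\Big\{w\in[1,4]^K:\sum_c w_c=M\Big\}.
\]
Obtain $G_\epsilon$ from $G$ by deleting each edge independently with probability $\epsilon$, and let $N_\epsilon$ denote neighborhoods in $G_\epsilon$. For $w\in\LL$, define
\[
\Psi_w(G)=\E\Big[\max_S\big(w(S)-|N_\epsilon(S)|\big)\ \Big|\ G\Big].
\]
\begin{lemma}\label{lem:def}
There is an absolute constant $C_0$ such that, for every fixed $\epsilon\in(0,1)$, all large $M$, and every vertex $w$ of the polytope $\LL$,
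\[
\Pr\big(\Psi_w(G)>C_0\epsilon^3M\big)\le e^{-\Omega_\epsilon(M)}.
\]
\end{lemma}
The exponent $3$ is the point of the lemma. We will see that a single violation of Hall's condition in $G$ would force $\Psi_w(G)=\Omega(\epsilon^2M)$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If a side of a query is longer than $M$, we can cut off a block in which this side has length exactly $M$. The number of tiles in the block is a multiple of $M$, so the values of $t$ add up. Hence it suffices to treat queries $Q=\{x_0,\dots,x_0+a-1\}\times Y$ with $a\le M$ and $b=|Y|\le M$. For these, $t=t(Q)\le a$. Enlarging $Y$, we may assume that $b=\lfloor tM/a\rfloor\le M$, so that
\begin{equation}\label{eq:max}
ab\le tM<a(b+1).
\end{equation}

\noindent{\bf Part A:} We show that $t\le n_c\le4t$ for every color $c$.\\
The tiles of color $c$ in $Q$ correspond to the pairs $(y,j)\in Y\times\Z$ with $x_0\le c-\lfloor K(y\varphi+j)\rfloor<x_0+a$. This condition is equivalent to
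\[
c-x_0-a+1\le K(y\varphi+j)<c-x_0+1.
\]
Thus $n_c$ counts the points of $Z$ in a half-open interval of length $a/K$. By (\ref{eq:max}) and $2\le M/K\le2.2$,
\[
t\cdot\frac2{b+1}\le\frac aK\le t\cdot\frac{2.2}{b}.
\]
Split the interval into $t$ equal parts and apply Lemma~\ref{lem:gaps} to each.

\medskip\noindent{\bf Part B:} We reduce the problem to at most $M^6$ vertices of $\LL$.\\
Let $y_0=\min Y$ and $\theta=y_0\varphi\bmod1$. The load vector $n$ is determined by $a$, $b$, $x_0\bmod K$ and the numbers $\lfloor K(\theta+i\varphi)\rfloor$ for $0\le i<M$. Each of these numbers changes at most $K$ times as $\theta$ runs through $[0,1)$. So there are at most $M^2K(KM+1)\le M^5$ load vectors.

By Part A, $n/t$ lies in $[1,4]^K$, and its sum is at most $M$. Since $4K\ge M$, it is bounded coordinatewise by a point of $\LL$. By Carath\'eodory's theorem, that point is a convex combination of at most $K$ vertices of $\LL$. Let $\mathcal W$ be the set of all vertices obtained in this way. It does not depend on $G$, and $|\mathcal W|\le M^6$. By property (ii), $\A(\chi,G)$ is strictly optimal provided that
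\begin{equation}\label{eq:hall}
w(S)\le|N(S)|\qquad\text{for all }w\in\mathcal W\text{ and all sets $S$ of colors}.
\end{equation}

\noindent{\bf Part C:} We show that (\ref{eq:hall}) holds with probability $1-o(1)$.\\
Fix $\epsilon\in(0,1)$ with $C_0\epsilon<\gamma$. With probability $1-o(1)$, the conclusions of Lemma~\ref{lem:expand} hold and $\Psi_w(G)\le C_0\epsilon^3M$ for all $w\in\mathcal W$. Fix such a graph $G$, and suppose that $w(S)>|N(S)|$ for some $w\in\mathcal W$.

Since $w(S)\le4|S|$, Lemma~\ref{lem:expand}(a) gives $|S|>\eta M$. Let $U$ be the set of disks outside $N(S)$, and let $\bar S$ be the set of colors outside $S$. Then
\[
|N(U)|\le|\bar S|\le w(\bar S)=M-w(S)<|U|,
\]
so $|U|>\eta M$ by Lemma~\ref{lem:expand}(b). It follows that $2|S|\le|N(S)|<(1-\eta)M$, and Lemma~\ref{lem:expand}(c) gives $|N(S)|\ge2|S|+\gamma M$.

Exactly $6|S|$ edges leave $S$, so at most $2|S|$ disks have three edges to $S$. Hence at least $\gamma M$ disks have one or two edges to $S$. Each of them lies outside $N_\epsilon(S)$ with probability at least $\epsilon^2$. Therefore
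\[
\Psi_w(G)\ge w(S)-|N(S)|+\epsilon^2\gamma M>C_0\epsilon^3M,
\]
a contradiction.
\end{proof}

\subsection{Upper Bound with Two Copies}
Here each tile is stored on a uniformly random pair of distinct disks, independently of the other tiles. We use the Lov\'asz local lemma in the following form.

\begin{lemma}\label{lem:lll}
Consider countably many independent random variables with finite ranges, and countably many events, where the event $A$ is determined by a finite nonempty set $V_A$ of variables. Let $0<\delta\le1/2$. Suppose that every variable $v$ satisfies
\begin{equation}\label{eq:lll}
\sum_{A:\,v\in V_A}\Pr(A)\,e^{2\delta|V_A|}\le\delta .
\end{equation}
Then some assignment of the variables avoids all the events.
\end{lemma}

For a query $Q$ with $t=t(Q)$, let $A_Q$ be the event that some set $U$ of disks holds both copies of more than $(t+1)|U|$ tiles of $Q$. When $t=1$, we exclude the sets with $|U|=2$ from this definition. They are too likely to be charged to every query separately.

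\begin{lemma}\label{lem:two}
$\Pr(A_Q)=O(M^{-4}e^{-t/4})$, with an absolute implied constant.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
For each set $X$ of five tiles that lies in a query with at most $M$ tiles, let $B_X$ be the event that all five tiles receive the same pair. These events cover the excluded case. By property (i), a scheme that avoids every $A_Q$ and every $B_X$ has additive error at most one. We verify (\ref{eq:lll}) with $\delta=M^{-3/2}$ at a fixed tile $x$.

The number of $d$-tuples of positive integers with product at most $m$ is at most $m(1+\ln m)^{d-1}=O_d(m^{1.1})$. So $x$ lies in $O_d((tM)^{2.1})$ queries with $t(Q)=t$. For $M\ge256$, each of them has $e^{2\delta|Q|}\le e^{t/8}$. By Lemma~\ref{lem:two}, the events $A_Q$ contribute
\[
\sum_{t\ge1}O_d\big((tM)^{2.1}M^{-4}e^{-t/8}\big)=O_d(M^{-1.9}).
\]
If $y$ shares with $x$ a query with at most $M$ tiles, then $\prod_i(|x_i-y_i|+1)\le M$. There are $O_d(M^{1.1})$ such tiles $y$. Since $\Pr(B_X)=\binom M2^{-4}$, the events $B_X$ contribute $O_d(M^{4.4-8})$. For large $M$, the total is less than $\delta$.
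\end{proof}

\section{Lower Bound on the Number of Copies}\label{sec:lo}
We use a theorem on empty boxes.
\begin{lemma}[Bukh and Chao {\cite[Theorem 1]{BC22}}]\label{lem:bc}
Every set of at most $n$ points in $[0,1]^d$ misses an open box in $[0,1]^d$ of volume at least $\frac{2d}{en}(1-4dn^{-1/d})$.
\end{lemma}
One disk that misses a large box is not enough for a contradiction, because the box may contain no query with exactly $M$ tiles. We therefore find one box that is missed by a constant fraction of the disks.

\begin{proof}[Proof of Theorem~\ref{thm:1}(ii)]
Let $r$ be a positive integer with $r<2d/e$. Fix $n$ and $\rho>0$ with $\frac{2d}e(1-4dn^{-1/d})\ge(1+2\rho)r$, and fix an integer $k$ with $2d/k\le\rho r/n$. These numbers do not depend on $M$.

Suppose that a strictly optimal scheme uses $r$ copies. Let $L=\lfloor(nM/r)^{1/d}\rfloor$, and map each tile $x\in[L]^d$ to $x/L\in[0,1]^d$. The cube $[L]^d$ has at most $nM$ copies in total. Hence at least $M/(n+1)$ disks hold at most $n$ of its tiles.

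By Lemma~\ref{lem:bc}, each of these disks misses an open box of volume at least $(1+2\rho)r/n$. Round the endpoints of this box inward to multiples of $1/k$. Its volume is still at least $(1+\rho)r/n$. There are at most $(k+1)^{2d}$ rounded boxes, so one of them, $B$, is missed by at least
\begin{equation}\label{eq:miss}
\frac{M}{(n+1)(k+1)^{2d}}
\end{equation}
disks.

The sides of $B$ are at least $1/k$. So the tiles mapped into $B$ form a query with $(1-o(1))\operatorname{vol}(B)L^d$ tiles, which exceeds $M$ when $M$ is large. Remove boundary layers, each of at most $L^{d-1}$ tiles, until we reach a query $Q$ with $M-L^{d-1}<|Q|\le M$. Strict optimality means that $Q$ is read from $|Q|$ distinct disks. Thus fewer than $L^{d-1}=o(M)$ disks miss $Q$, which contradicts (\ref{eq:miss}) for large $M$.
\end{proof}

\section{Proof of Lemmas}\label{sec:lemmas}
\subsection{Proof of Lemma~\ref{lem:points}}
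The field $\mathbb Q(2\cos(\pi/2D))$ is totally real of degree $D$. Its ring of integers $\OO$ has the basis $\omega_0=1$ and $\omega_j=2\cos(j\pi/2D)$ for $1\le j<D$ \cite[Proposition 2.16]{Was97}. Using the $D$ real embeddings, we view $\OO$ as a lattice in $\R^D$ with coordinatewise multiplication. The coordinates of each $\omega_j$ lie in $[-2,2]$. By Hadamard's inequality, the covolume $\Delta$ is at most $J=(2\sqrt D)^D$. For nonzero $\alpha\in\OO$, the norm $\Nm(\alpha)=\prod_i|\alpha_i|$ is a positive integer, equal to the index of $\alpha\OO$ in $\OO$.

Let $s=12D^3$, $V=s^D$ and $q=2s$. Select each residue class of $\OO$ modulo $q$ independently with probability $g\Delta/V$, and let $P$ be the union of the selected classes. This probability is at most one if $D_0$ is large enough in terms of $C_1$. We show that, with positive probability, every open box $B$ of volume $V$ satisfies
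\begin{equation}\label{eq:goal}
|P\cap B|\ge g/4\qquad\text{and}\qquad|P\cap\bar B|\le4g,
\end{equation}
where $\bar B$ is the closure of $B$. Rescaling then proves the lemma.

\medskip\noindent{\bf Reduction by symmetry.}
Let $B$ have sides $\ell_1,\dots,\ell_D$. By Minkowski's theorem, there is a nonzero $\alpha\in\OO$ with $|\alpha_i|\le2\sqrt D\,\ell_i/s$ for all $i$. Thus
\begin{equation}\label{eq:alpha}
|\alpha_i|\le\frac{\ell_i}{6D^{5/2}}\qquad\text{and}\qquad1\le\Nm(\alpha)\le J.
\end{equation}
Call two elements equivalent if their ratio is a unit congruent to $1$ modulo $q$. The Dedekind zeta function of the field is at most $\zeta(2)^D\le2^D$ at the point $2$, so at most $2^DJ^2$ ideals have norm at most $J$. The generators of one ideal form at most $q^D$ equivalence classes. Fix a representative of each of the at most $(2q)^DJ^2$ classes of norm at most $J$.

If $u\equiv1\pmod q$ is a unit and $z\in\OO$, then the map $x\mapsto ux+qz$ preserves $P$. It takes $B$ to a box of the same volume, for which $u\alpha$ satisfies (\ref{eq:alpha}). So we may assume that $\alpha$ is one of the representatives. Let
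\[
\Pi=\Big\{\sum_j\theta_j\alpha\omega_j:\ -\tfrac12\le\theta_j<\tfrac12\Big\}\subseteq\prod_i\big[-D|\alpha_i|,\,D|\alpha_i|\big].
\]
This is a fundamental domain of $\alpha\OO$. After a translation by an element of $q\alpha\OO$, we may also assume that the lower corner of $B$ lies in $q\Pi$.

\medskip\noindent{\bf Test boxes.}
In coordinate $i$, round the endpoints of $B$ to multiples of $|\alpha_i|$. Rounding inward gives an open box $B^-\subseteq B$, and rounding outward gives a closed box $B^+\supseteq\bar B$. Their sides differ from $\ell_i$ by at most $2|\alpha_i|$. By (\ref{eq:alpha}), $(2D+2)|\alpha_i|\le\ell_i/(2D)$, and in particular $\operatorname{vol}(B^+)\le2V$.

The lattice $\OO$ is a union of $\Nm(\alpha)$ cosets of $\alpha\OO$. The translates of $\Pi$ by each coset tile $\R^D$, and $\operatorname{vol}(\Pi)=\Nm(\alpha)\Delta$. Comparing volumes gives
\[
\frac V{2\Delta}\le\frac V\Delta\Big(1-\frac1{2D}\Big)^D\le|\OO\cap B^-|\le|\OO\cap B^+|\le\frac V\Delta\Big(1+\frac1{2D}\Big)^D\le\frac{2V}\Delta .
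\]
A nonzero element of $q\OO$ has norm at least $q^D>2V$. Hence the points of $\OO\cap B^+$ are distinct modulo $q$. It follows that $|P\cap B^-|$ and $|P\cap B^+|$ are binomial variables with means in $[g/2,2g]$. By Chernoff's bounds, each of them falls outside $[g/4,4g]$ with probability at most $2e^{-g/16}$.

\medskip\noindent{\bf Union bound.}
For a given representative $\alpha$, the lower corner of $B^\pm$ has at most $(2qD+1)^D$ possible positions. The sides of $B^\pm$ are $m_i|\alpha_i|$, where the $m_i$ are positive integers with $\prod_im_i\le2V$. There are at most $(2V)^2\zeta(2)^D$ such tuples. Altogether, the number of test boxes is at most $\exp(C_2D\ln D)$, where $C_2$ is an absolute constant that does not depend on $C_1$. For sufficiently large $C_1$, the union bound shows that (\ref{eq:goal}) holds for all $B$ with positive probability. \qed

\subsection{Proof of Lemma~\ref{lem:gaps}}
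The case $b=1$ is immediate. Let $F_0=0,F_1=1,\dots$ be the Fibonacci numbers, and choose $n\ge3$ with $F_n\le b<F_{n+1}$. By Binet's formula,
\begin{equation}\label{eq:binet}
3\varphi^{-4}\le F_k\varphi^{-k}\le2\varphi^{-3}\qquad\text{for }k\ge3.
\end{equation}
The lattice $\Lambda=\{(y\varphi+j,\,y):y,j\in\Z\}$ has the basis $v_0,v_1$, where $v_k=(\varphi^{-k},(-1)^{k+1}F_k)$. Since $v_k=v_{k-2}-v_{k-1}$, any two consecutive $v_k$ form a basis. The set $Z$ consists of the first coordinates of the points of $\Lambda$ whose height lies in $Y$, and these coordinates are distinct.

The heights of $v_{n-1}$ and $v_{n-2}$ have opposite signs, and $F_{n-1}+F_{n-2}\le b$. So from any point with height in $Y$, adding one of these two vectors keeps the height in $Y$. By (\ref{eq:binet}), every gap of $Z$ is therefore at most
\[
\varphi^{2-n}\le\frac2{F_{n+1}}\le\frac2{b+1}.
\]
This proves the first claim.

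Each gap of $Z$ is the first coordinate of a vector $iv_{n-1}+jv_n$ whose height is less than $F_{n+1}$ in absolute value. If $ij<0$, this absolute value would be at least $F_{n-1}+F_n$. Hence $i,j\ge0$. So either the vector is $v_n$ and the gap is $\varphi^{-n}$, or the gap is at least $\varphi^{1-n}$. Two consecutive gaps cannot both come from $v_n$, since $2F_n\ge F_{n+1}$. Thus any two consecutive gaps sum to at least $\varphi^{-n}+\varphi^{1-n}=\varphi^{2-n}$. By (\ref{eq:binet}), five points of $Z$ span at least
\[
2\varphi^{2-n}\ge\frac{6\varphi^{-2}}{F_n}>\frac{2.2}b .
\]
This proves the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:expand}}
Take $\eta=10^{-4}$. For a set $S$ of $s$ colors and a set $U$ of $u\ge2s$ disks,
\[
\Pr\big(N(S)\subseteq U\big)=\left(\binom u{2s}\Big/\binom M{2s}\right)^3\le(u/M)^{6s}.
\]
Hence (a) fails with probability at most
\[
\sum_{1\le s\le\eta M}\binom Ks\binom M{4s}\Big(\frac{4s}M\Big)^{6s}\le\sum_{1\le s\le\eta M}\Big(\frac{16e^5s}M\Big)^s=o(1).
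\]
If a set of $u$ disks violates (b), then all three bijections match it into the slots of some $u-1$ colors and the dummy slot. These are at most $2u$ slots. Hence (b) fails with probability at most
\[
\sum_{1\le u\le\eta M}\binom Mu^2\Big(\frac{2u}M\Big)^{3u}\le\sum_{1\le u\le\eta M}\Big(\frac{8e^2u}M\Big)^u=o(1).
\]
For (c), choose $\gamma\in(0,\eta)$ with $4H(\gamma)<H(\eta)$. Let $m=\lceil\gamma M\rceil$ and $u=2s+m$. We have
\[
\binom Ks\le\binom M{2s},\qquad\binom Mu\le\binom M{2s}\binom Mm,\qquad\binom u{2s}\le\binom Mm .
\]
So the probability that some set of size $s$ violates (c) is at most
\[
\binom Mm^4\Big/\binom M{2s}\le e^{(4H(\gamma)-H(\eta)+o(1))M}.
\]
Summing over $s$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:def}}
A vertex $w$ of $\LL$ has integer coordinates, and all but at most one of them are $1$ or $4$. All vertices are permutations of one another, and the fraction of coordinates equal to $4$ tends to $1/3$. Let $W$ be a random variable that equals $1$ with probability $2/3$ and $4$ with probability $1/3$. Put $p=1-\epsilon$.

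An \emph{allocation} is a set of edges of $G_\epsilon$ in which color $c$ has degree at most $w_c$ and each disk has degree at most one. Let $\mu$ be the largest size of an allocation. Parallel edges do not affect $\mu$. By the deficiency form of Hall's theorem,
\[
\max_S\big(w(S)-|N_\epsilon(S)|\big)=M-\mu .
\]

\noindent{\bf The limit of $\E\mu/M$.}
In $G$, the neighborhoods of any fixed radius around two random vertices are disjoint trees with probability $1-o(1)$. Hence $G_\epsilon$, with the capacities $w$, converges locally in probability to a bipartite Galton--Watson tree. In this tree, colors have degree $\Bin(6,p)$ and an independent capacity $W$, and disks have degree $\Bin(3,p)$ and capacity one.

Leconte et al.\ \cite[Theorem 1]{LLM13} determined the asymptotic size of a largest allocation for any sequence of graphs with a bipartite Galton--Watson limit. For our tree and unit edge capacities, their theorem states that $\mu/K$ tends to
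\[
\inf\Big\{\E\min\big(W,\Bin(6,px)\big)+2\Pr\big(\Bin(3,py)\ge2\big)\Big\},
\]
where the infimum is over the solutions $x,y\in[0,1]$ of
\[
x=(1-py)^2,\qquad y=\Pr\big(\Bin(5,px)<W\big).
\]
We apply this along almost surely convergent subsequences and use bounded convergence. Substituting $z=1-py$ and dropping the second equation, we obtain
\begin{equation}\label{eq:limit}
\liminf_{M\to\infty}\frac{\E\mu}M\ge\min_{0\le z\le1}\big\{1-3z^2+2z^3+h(pz^2)\big\},
\end{equation}
where
\begin{align*}
h(u)=\tfrac12\E\min\big(W,\Bin(6,u)\big)&=\tfrac13\big(1-(1-u)^6\big)+\tfrac16\big(6u-6u^5+4u^6\big)\\
&=3u-5u^2+\tfrac{20}3u^3-5u^4+u^5+\tfrac13u^6 .
\end{align*}

\noindent{\bf Estimating the minimum.}
Expanding both sides verifies the identity
\[
-3z^2+2z^3+h(z^2)=\tfrac13z^3(1-z)^2\big(6-3z-12z^2-z^3+10z^4+6z^5+2z^6+z^7\big).
\]
On $[0,1]$ we have $12z^2-10z^4\le3.6$ and $3z+z^3-6z^5\le4z-6z^5\le2$. So the last factor is at least $0.4$, and
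\begin{equation}\label{eq:poly}
-3z^2+2z^3+h(z^2)\ge z^3(1-z)^2/8 .
\end{equation}
Next,
\[
h'(u)=3\Pr\big(\Bin(5,u)<W\big)\le3\Pr\big(\Bin(5,u)\le3\big)\le30(1-u)^2 .
\]
Since $1-pz^2\le\epsilon+2(1-z)$, it follows that
\begin{equation}\label{eq:pert}
h(z^2)-h(pz^2)\le30\epsilon z^2\big(\epsilon+2(1-z)\big)^2\le60\epsilon^3+240\epsilon z^2(1-z)^2 .
\end{equation}
By (\ref{eq:poly}) and (\ref{eq:pert}), the function minimized in (\ref{eq:limit}) is at least
\[
1-60\epsilon^3+z^2(1-z)^2(z/8-240\epsilon).
\]
The last term is negative only if $z<1920\epsilon$, and then it is at least $-240\cdot1920^2\epsilon^3$. Hence there is an absolute constant $C_3$ such that $\E\Psi_w(G)=M-\E\mu\le C_3\epsilon^3M$ for all large $M$.

\medskip\noindent{\bf Concentration.}
Attach the deletion coins to the pairs (bijection, slot). A transposition in one bijection moves at most two edges, so it changes each $|N_\epsilon(S)|$ by at most $2$. Hence it changes $\Psi_w(G)$ by at most $2$. The bounded differences inequality for random permutations \cite{McD89} gives
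\[
\Pr\big(\Psi_w(G)>\E\Psi_w(G)+\epsilon^3M\big)\le e^{-\Omega(\epsilon^6M)}.
\]
The lemma follows with $C_0=C_3+1$. \qed

\subsection{Proof of Lemma~\ref{lem:lll}}
Put $x_A=\Pr(A)e^{2\delta|V_A|}\le1/2$. By (\ref{eq:lll}),
\[
x_A\prod_{B:\,V_B\cap V_A\ne\emptyset}(1-x_B)\ge x_A\exp\Big(-2\sum_{B:\,V_B\cap V_A\ne\emptyset}x_B\Big)\ge x_Ae^{-2\delta|V_A|}=\Pr(A).
\]
By the general local lemma \cite[Lemma 5.1.1]{AS16}, any finite subfamily of the events can be avoided. The space of assignments is compact, so the whole family can be avoided. \qed

\subsection{Proof of Lemma~\ref{lem:two}}
A set $U$ with $|U|\le1$ or $|U|=M$ cannot cause $A_Q$. Let $|U|=s$ with $2\le s<M$, and put $\sigma=s/M$. The number of tiles of $Q$ with both copies in $U$ is stochastically dominated by $X=\Bin(tM,\sigma^2)$. Markov's inequality applied to $(2/\sigma)^X$ gives
\[
\Pr\big(X\ge(t+1)s+1\big)\le(\sigma/2)^{(t+1)s+1}(1+2\sigma-\sigma^2)^{tM}.
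\]
There are at most $e^{MH(\sigma)}$ sets of size $s$. So their total contribution to $\Pr(A_Q)$ is at most
\[
p_s(t)=\sigma\exp\big(M(\xi(\sigma)-t\psi(\sigma))\big),
\]
where
\[
\psi(\sigma)=\sigma\ln(2/\sigma)-\ln(1+2\sigma-\sigma^2),\qquad\xi(\sigma)=-(1-\sigma)\ln(1-\sigma)-\sigma\ln2 .
\]
With $u=1-\sigma$, we have
\[
\psi''(\sigma)=-\frac{2u(1-u)(2-u)+u^4}{(1-u)(2-u^2)^2}\le0 .
\]
Moreover, $\psi(0)=\psi(1)=0$, $\psi(1/4)>0.15$ and $\psi(1/2)=\ln(8/7)>1/8$. By concavity,
\begin{equation}\label{eq:psi}
\psi(\sigma)\ge\tfrac14\min\{\sigma,1-\sigma\}\ \text{ on }[0,1],\qquad\psi(\sigma)\ge0.6\,\sigma\ \text{ on }[0,1/4].
\end{equation}
The function $\xi$ is strictly concave and vanishes at $0$ and $1/2$, so it is negative on $(1/2,1]$. Also $\xi(\sigma)\le\sigma(0.31-\sigma/2)$. Comparing with (\ref{eq:psi}) on $(0,1/4]$, $[1/4,1/2]$ and $(1/2,1]$, we find that $\xi<\psi$ on $(0,1]$. By compactness, $p_s(1)\le e^{-\Omega(M)}$ uniformly for $M/100\le s<M$.

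For smaller $s$, we use $\psi(\sigma)\ge\sigma\ln(2/\sigma)-2\sigma$ and $\xi(\sigma)\le\sigma$ to get
\[
p_s(t)\le\sigma e^s(e^2\sigma/2)^{ts}.
\]
Thus $p_2(2)=O(M^{-5})$ and $p_s(1)\le\sigma(11\sigma)^s$. On the range $3\le s\le M/100$, the last bound decreases by a factor of at least two at each step. Therefore
\[
\sum_{s=3}^{M-1}p_s(1)=O(M^{-4}).
\]
Finally, (\ref{eq:psi}) gives $M\psi(\sigma)\ge1/4$, so $p_s(t+1)\le e^{-1/4}p_s(t)$. Since $s=2$ is counted only when $t\ge2$, the lemma follows. \qed

\section{Conclusion and Future Work}\label{sec:con}
We have shown that range queries can be spread perfectly over any number of disks, with a number of copies that depends only on the dimension. When the number of disks is large, two copies already come within one step of this. The main tool for strict optimality is that a constant-degree expander converts a two-sided constant-factor balance into an exact one.

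Several questions remain. For large $M$ we know that $2\le R(M,2)\le6$, and the experiments in \cite{Tos09} suggest that three copies may suffice. We also do not know whether $E(2,M,2)$ is zero or one for large $M$. In high dimension, the bounds in Theorem~\ref{thm:1} differ by a factor $O(\log d)$. The same gap is open for the largest empty box problem \cite{BC22,Wen26}, and the argument of Section~\ref{sec:lo} would transfer any better asymptotic lower bound for that problem to $R(M,d)$. Lastly, it would be useful to have explicit schemes with few copies and a selection rule that is faster than bipartite matching.

\end{document}
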